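# Uniqueness of positive eigenfunctions beyond the Picone range $q\le p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasco and Franzina proved that positive $q$-eigenfunctions of the local and fractional $p$-Laplacian are ground states when $q\le p$. We prove uniqueness of the positive eigenfunction on an interval $p<q<\bar q(\Omega)$, for every $1<p<\infty$. The result holds on Lipschitz domains in the local case and on arbitrary bounded open sets in the fractional case. For $p\le2$, local ground states are unique in such an interval on every domain of finite measure. For $2<p\le N$ we show that this last statement is false.

## 1. Introduction

Let $1<p<\infty$ and $0<s\le1$, and let $\Omega\subset\mathbb R^N$ be a nonempty open set of finite measure. We assume $N\ge2$ if $s=1$, and that $\Omega$ is bounded if $s<1$. Put

$$\mathcal E(u)=\int|\nabla u|^p\quad(s=1),\qquad \mathcal E(u)=\iint_{\mathbb R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\quad(s<1).$$

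Let $W^{s,p}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for $\mathcal E^{1/p}$. Set $p^*=Np/(N-sp)$ if $sp<N$, and $p^*=\infty$ otherwise. For $1<q<p^*$, a *positive eigenpair* $(\lambda,u)$ is a weak solution of

$$(-\Delta_p)^su=\lambda u^{q-1}\ \text{ in }\Omega,\qquad u\in W_0^{s,p}(\Omega),\quad u\ge0,\quad\|u\|_q=1 .$$

Then $\lambda=\mathcal E(u)\ge\lambda_q(\Omega):=\min\{\mathcal E(f):f\in W_0^{s,p}(\Omega),\ \|f\|_q=1\}$. The minimizers are called *extremals*, and a nonnegative one always exists. For $q\neq p$, the map $u\mapsto\lambda^{1/(q-p)}u$ identifies positive eigenpairs with positive solutions of the Lane–Emden equation $(-\Delta_p)^sU=U^{q-1}$.

Brasco and Franzina [BF1, Theorems 5.1 and 6.1] proved that, on connected sets, every positive eigenfunction is an extremal when $q\le p$. Their convexity principles fail for $q>p$. For $s=1$ and each fixed $q\in(p,p^*)$, the conclusion itself fails on a thin annulus [Na]. The question is therefore whether it persists up to some $\bar q(\Omega)>p$.

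### Previous results

* **$s=1$, $p=2$.** On smooth domains the positive solution is unique for $q$ near $2$ [Li, DGP]. Extremals are unique for $q$ near $2$ without boundary regularity [BF2, Proposition 4.3]. On planar convex domains, uniqueness for all $q>2$ was recently obtained in [CL+, BC+].
* **$s=1$, $p\ne2$.** Brasco and Lindgren [BL] proved uniqueness of extremals for $q$ near $p$ when $p>2$ and $\partial\Omega$ is $C^{1,\alpha}$. They left open whether this regularity is necessary [BL, Remark 1.2]. Ke, and He and Ke, extended their linearization method to positive solutions and to Finsler operators; see [HK] and the references there. The method of [BL] uses global $C^1$ estimates and Hopf's lemma, both of which fail on Lipschitz domains.
* **$s<1$.** Dieb, Ianni and Saldaña [DIS] proved uniqueness for $q$ near $2$ when $p=2$ and $\partial\Omega$ is $C^2$. I know of no such result for $p\neq2$.

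### New results

A domain is a connected open set.

**Theorem A.** *Let $s=1$.*

1. *Let $\Omega$ be a bounded Lipschitz domain and $1<p<\infty$, or a bounded John domain and $1<p\le2$. There is $\bar q>p$ such that for $p<q<\bar q$ there is exactly one positive eigenpair.*
2. *Let $1<p\le2$ and let $\Omega$ be any domain of finite measure. For every $\Lambda$ there is $\bar q>p$ such that for $p<q<\bar q$ there is at most one positive eigenpair with $\lambda\le\Lambda$. In particular, the extremal is unique up to sign for $q>p$ close to $p$.*

**Theorem B.** *Let $0<s<1$ and $1<p<\infty$, and let $\Omega$ be any bounded open set. There is $\bar q>p$ such that for $p<q<\bar q$ there is exactly one positive eigenpair.*

In A(1) and B, the conclusion of Brasco and Franzina thus extends to $q<\bar q$. The next theorem shows that the additional hypotheses in the local case cannot simply be dropped.

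**Theorem C.** *Let $s=1$.*

1. *Let $2<p\le N$ and let $(q_n)$ be any sequence in $(p,p^*)$. There is a bounded domain, with boundary smooth except at one point, on which each $\lambda_{q_n}$ has at least two positive extremals.*
2. *For every $1<p<\infty$ there is a bounded domain with infinitely many positive eigenpairs for every $q\in(p,p^*)$.*

Take $q_n\downarrow p$ in C(1). Together with A(1), this answers the question of [BL] as follows: $C^{1,\alpha}$ can always be weakened to Lipschitz, but for $2<p\le N$ some hypothesis on the domain is necessary.

I claim no novelty for Theorem A on smooth domains, or for extremals when $p=2$. The number $\bar q$ is not explicit. Uniqueness of extremals on arbitrary domains for $p>N$ is left open.

The uniqueness proofs keep the remainder in Picone's inequality and show that it dominates the loss of convexity. At $q=p$, related remainder estimates appear in [FT, FS, YZ].

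## 2. Common tools

Fix $p<q_1<r<p^*$ and let $q\in[p,q_1]$. The constants $c,C>0$ depend neither on $q$ nor on the eigenpair. They may depend on an upper bound $\Lambda$ for the eigenvalue when one is assumed. Functions are extended by zero, and $\langle f\rangle_E$ is the mean of $f$ over $E$.

For vectors or scalars $a,b$, put

$$D(a,b)=|a|^p+(p-1)|b|^p-p|b|^{p-2}b\cdot a,\qquad V(a)=|a|^{(p-2)/2}a .$$

We use the standard inequalities

$$D(a,b)\ge c\,(|a|+|b|)^{p-2}|a-b|^2\ge c'\,|V(a)-V(b)|^2. \tag{1}$$

The middle expression is read as $0$ when $a=b=0$.

The loss of convexity is measured by

$$G(t)=\frac pq t^q+\frac{q-p}q-t^p=p\int_1^t\tau^{p-1}(\tau^{q-p}-1)\,d\tau\ \ge0 .$$

Since $|\tau^{q-p}-1|\le(q-p)|\log\tau|\max\{1,\tau^{q-p}\}$, we have

$$G(t)\le C(q-p)(t-1)^2\quad(0\le t\le2),\qquad G(t)\le t^q\min\{1,(q-p)\log t\}\quad(t\ge2). \tag{2}$$

If $u\ge0$, $v>0$ and $\|u\|_q=\|v\|_q=1$, then

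$$\mathcal G:=1-\int_\Omega u^pv^{q-p}=\int_\Omega v^q\,G(u/v)\in[0,1]. \tag{3}$$

**Lemma 1.** *Every positive eigenpair satisfies $\|u\|_\infty\le C(1+\lambda)^\kappa$. The constants $C,\kappa$ depend only on $p,q_1,r$ and on a constant $S$ for which $\|f\|_r^p\le S\,\mathcal E(f)$ on $W_0^{s,p}(\Omega)$.*

*Proof.* For $T\ge1$ let $w_j=(u-T(1-2^{-j}))_+$ and $Y_j=\int w_j^q\le1$. On $\{w_{j+1}>0\}$ we have $w_j\ge2^{-j-1}T$ and $u\le2^{j+1}w_j$. Testing the equation with $w_{j+1}$, and using Chebyshev's inequality, we get

$$\mathcal E(w_{j+1})\le\lambda2^{(j+1)q}Y_j,\qquad|\{w_{j+1}>0\}|\le2^{(j+1)q}T^{-q}Y_j .$$

Put $\alpha=1-q_1/r$. The Hölder and Sobolev inequalities give

$$Y_{j+1}\le\big(S\mathcal E(w_{j+1})\big)^{q/p}|\{w_{j+1}>0\}|^{1-q/r}\le C^{j+1}(1+\lambda)^{q_1/p}\,T^{-\alpha}\,Y_j^{1+\alpha}.$$

Hence $Y_j\to0$ if $T^\alpha$ is a large multiple of $(1+\lambda)^{q_1/p}$. ∎

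## 3. Estimates in the local case

In Sections 3 and 4, $s=1$, $\Omega$ is a domain, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We use the following classical results [Se, Tr, Di, To]:

* Harnack's inequality for $-\Delta_pv=bv^{p-1}$ with $b$ bounded, and the weak Harnack inequality for nonnegative supersolutions;
* the local supremum bound for subsolutions in terms of any $L^\sigma$ mean, $\sigma>0$;
* for bounded right-hand sides, interior $C^{1,\alpha}$ estimates, and Hölder estimates up to a Lipschitz boundary on which the solution vanishes.

We also use a theorem of Lewis and Nyström [LN, Lemma 4.28].

> **(LN)** Let $O$ be a bounded Lipschitz domain, $z\in\partial O$, and let $\rho$ be smaller than the localization radius of $O$. Let $U>0$ be $p$-harmonic in $O\cap B(z,\rho)$ and vanish continuously on $\partial O\cap B(z,\rho)$. Then $|\nabla U|\ge c\,U/\operatorname{dist}(\cdot,\partial O)$ in $O\cap B(z,c\rho)$, where $c>0$ depends only on $N$, $p$ and the Lipschitz constant.

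Apply this to truncations of an entire Lipschitz epigraph and let $\rho\to\infty$. It follows that a positive $p$-harmonic function in the epigraph which vanishes continuously on the boundary has no critical point.

Let $(\mu,v)$ be a positive eigenpair. Then $v>0$ by Harnack's inequality. For $0\le f\in W_0^{1,p}(\Omega)\cap L^\infty$ we have Picone's inequality with remainder:

$$\int_\Omega D\Big(\nabla f,\frac fv\nabla v\Big)\le\mathcal E(f)-\mu\int_\Omega v^{q-p}f^p. \tag{4}$$

To see this, note that

$$D\Big(\nabla f,\frac f{v+\epsilon}\nabla v\Big)=|\nabla f|^p-|\nabla v|^{p-2}\nabla v\cdot\nabla\frac{f^p}{(v+\epsilon)^{p-1}} .$$

Integrate, use the equation, and let $\epsilon\to0$ by Fatou's lemma.

If $\mu\le\Lambda$, then for every compact $K\subset\Omega$,

$$\mu\ge c,\qquad v\le C\ \text{ in }\Omega,\qquad v\ge c_K\ \text{ and }\ |\nabla v|\le C_K\ \text{ on }K. \tag{5}$$

Only the lower bound on $v$ needs comment. Since $v\le C$, $\int v^q=1$ and $|\Omega|<\infty$, a fixed compact set carries half of $\int v^q$. Harnack's inequality then gives the bound.

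**Lemma 2.** *If $\Omega$ is a bounded John domain, in particular a bounded Lipschitz domain, there are $\Lambda$ and $q_2>p$ such that every positive eigenpair $(\mu,v)$ with $p\le q\le q_2$ has $\mu\le\Lambda$.*

*Proof.* We begin with a global integrability argument, as in [Lq]. Let $B_x=B(x,d(x)/4)$, and fix one such ball $B_0$. We use two standard properties of John domains (see [SS]), both elementary for Lipschitz domains:

* $B_x$ is joined to $B_0$ by at most $C(1+|\log d(x)|)$ balls of this type, with consecutive balls overlapping in a fixed fraction of their volumes;
* $\int_\Omega d^{-\beta}<\infty$ for some $\beta>0$.

The weak Harnack inequality along the chain gives $\gamma,\sigma_0>0$ such that

$$\langle v^\sigma\rangle_{B_x}^{1/\sigma}\le C\,d(x)^{-\gamma}\inf_{B_0}v\qquad(0<\sigma\le\sigma_0).$$

Take $\sigma\le\min\{1,\sigma_0,\beta/\gamma\}$ and sum over a covering of $\Omega$ by balls $B_x$ with bounded overlap. This gives $\int_\Omega v^\sigma\le C(\inf_{B_0}v)^\sigma$.

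Since $1\le\|v\|_\infty^{q-\sigma}\int v^\sigma$, Lemma 1 yields $\inf_{B_0}v\ge c(1+\mu)^{-\kappa'}$, with $\kappa'$ independent of $q$. Now (4), with a fixed nonzero $0\le f\in C_c^\infty(B_0)$, gives

$$\mu\le C(1+\mu)^{\kappa'(q-p)}.$$

This bounds $\mu$ as soon as $\kappa'(q-p)\le1/2$. ∎

**Lemma 3.** *Let $p>2$, let $\Omega$ be a bounded Lipschitz domain, and consider positive eigenpairs $(\mu,v)$ with $\mu\le\Lambda$.*

(a) *For every compact $K\subset\Omega$, $\int_K|\nabla v|^{2-p}\le C_K$.*

(b) *There is a compact $K_0\subset\Omega$, independent of $q$ and $v$, such that $|\nabla v|\ge v$ in $\Omega\setminus K_0$.*

*Proof.* (a) This is a case of an estimate of Damascelli and Sciunzi [DS]. We prove it in order to have uniform constants.

Let $0\le\eta\in C_c^\infty(\Omega)$ equal $1$ on $K$, and write $\tau_hf=f(\cdot+h)-f$. By (5), $v$ and $\mu v^{q-1}$ are uniformly Lipschitz on compact sets. Test the difference of the equations for $v(\cdot+h)$ and $v$ with $\eta^2\tau_hv$. This gives

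$$\int\eta^2|\tau_hV(\nabla v)|^2\le C|h|\int\eta\,|\tau_hV(\nabla v)|+C|h|^2 .$$

Hence $Z=|\nabla v|^{p/2}$ is uniformly bounded in $W^{1,2}_{\rm loc}(\Omega)$.

Put $\beta=2(p-2)/p$, so that $Z^{-\beta}=|\nabla v|^{2-p}$ and $Z^{1+\beta/2}=|\nabla v|^{p-1}$. Let $I=\int\eta^2(Z+\epsilon)^{-\beta}$. Testing the equation with $\eta^2(Z+\epsilon)^{-\beta}$ gives

$$cI\le\int\eta\,(Z+\epsilon)^{-\beta/2}\big(\beta\eta|\nabla Z|+2Z|\nabla\eta|\big)\le CI^{1/2}.$$

Let $\epsilon\to0$.

(b) Otherwise there are eigenfunctions $v_n$ and points $x_n$ with $d_n=d(x_n)\to0$ and $|\nabla v_n(x_n)|<v_n(x_n)$. Put

$$U_n(y)=\frac{v_n(x_n+d_ny)}{v_n(x_n)},\qquad\Omega_n=\frac{\Omega-x_n}{d_n}.$$

Then $U_n(0)=1$, $|\nabla U_n(0)|<d_n$, and $-\Delta_pU_n=b_nU_n^{p-1}$ in $\Omega_n$ with $0\le b_n\le Cd_n^p$.

Pass to a subsequence and rotate. On larger and larger balls, $\Omega_n$ is then the epigraph of a function with a fixed Lipschitz constant, and these functions converge locally uniformly. Let $\Omega_\infty\supset B(0,1)$ be the limit epigraph.

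Harnack chains give $U_n\le C_R\operatorname{dist}(\cdot,\partial\Omega_n)^{-\gamma}$ in $\Omega_n\cap B(0,R)$, for some fixed $\gamma>0$. Therefore $\int_{B(0,R)}U_n^{1/(2\gamma)}\le C_R$. The zero extension of $U_n$ satisfies $-\Delta_pU_n\le Cd_n^pU_n^{p-1}$ in $\mathbb R^N$. By the local supremum bound, the $U_n$ are locally uniformly bounded.

By the boundary Hölder and interior $C^{1,\alpha}$ estimates, a subsequence converges locally uniformly in $\mathbb R^N$ and in $C^1_{\rm loc}(\Omega_\infty)$. The limit $U$ is $p$-harmonic in $\Omega_\infty$ and vanishes continuously on its boundary. It is positive because $U(0)=1$. But $\nabla U(0)=0$, which contradicts (LN). ∎

## 4. Proof of Theorem A

**Proposition 4.** *Suppose that $p\le2$ and $|\Omega|<\infty$, or that $p>2$ and $\Omega$ is bounded and Lipschitz. For every $\Lambda$ there is $\bar q>p$ such that for $p<q<\bar q$ at most one positive eigenpair has eigenvalue at most $\Lambda$.*

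Together with Lemma 2, this proves A(1). It also proves A(2): the numbers $\lambda_q(\Omega)$ are bounded for $q\in[p,q_1]$, and extremals on a domain have constant sign by Harnack's inequality.

*Proof.* Suppose that along a sequence $q\downarrow p$ there are distinct positive eigenpairs $(\lambda,u)$ and $(\mu,v)$ with $\lambda\le\mu\le\Lambda$. We omit the sequence index. By (5) we may assume that $u$ and $v$ converge locally uniformly to positive functions. Put

$$t=\frac uv,\quad w=u-v,\quad m=u+v,\quad M=|\nabla u|+|\nabla v|,\quad\theta=\frac{|w|}m,$$

$$g=m^{p-2}w^2=\theta^2m^p,\qquad\delta^2=\int_\Omega g>0 .$$

We shall prove that $\int_\Omega g/\delta^2\to0$, which is absurd.

**Step 1: energy estimates.** By (4), (3) and $\lambda\le\mu$,

$$\int D(\nabla u,t\nabla v)\le\mu\,\mathcal G. \tag{6}$$

Since $g=v^p(1+t)^{p-2}(t-1)^2$, the bounds (2) and (5) give

$$v^qG(t)\le Cg\ \text{ in }\Omega,\qquad v^qG(t)\le C_K(q-p)\,g\ \text{ on each compact }K\subset\Omega. \tag{7}$$

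In particular $\mathcal G\le C\delta^2$. Testing the equation for $v$ with $u$, we also obtain

$$\begin{aligned}\int D(\nabla u,\nabla v)&=\lambda+(p-1)\mu-p\mu\int v^{q-1}u\\&\le\frac{p\mu}q\int\big(u^q-v^q-qv^{q-1}w\big)\le C\int m^{q-2}w^2\le C\delta^2 .\end{aligned}$$

By (1), both $V(\nabla u)-V(\nabla v)$ and $V(\nabla u)-t^{p/2}V(\nabla v)$ have $L^2$ norm at most $C\delta$. Subtracting them gives

$$\int(t^{p/2}-1)^2|\nabla v|^p\le C\delta^2 .$$

Moreover $\theta\le\min\{1,C|t^{p/2}-1|\}$ and $M^p\le C|\nabla v|^p+C|V(\nabla u)-V(\nabla v)|^2$. Therefore

$$\int M^{p-2}|\nabla w|^2+\int\theta^2M^p\le C\delta^2. \tag{8}$$

**Step 2: no concentration at the boundary.** The function $(a,b)\mapsto(a+b)^{p-2}(a-b)^2$ is Lipschitz on bounded subsets of $[0,\infty)^2$. So $g\in W^{1,1}(\mathbb R^N)$. Where $M=0$ we have $\nabla g=0$. Elsewhere,

$$\begin{aligned}|\nabla g|&\le2m^{p-1}\theta|\nabla w|+|p-2|\,\theta^2m^{p-1}M\\&\le M^{p-2}|\nabla w|^2+\theta^2m^{2p-2}M^{2-p}+C\theta^2(m^p+M^p).\end{aligned}$$

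If $p\le2$, then $m^{2p-2}M^{2-p}\le m^p+M^p$ everywhere, and we set $\zeta=0$. If $p>2$, the same inequality holds outside $K_0$, because there $M\ge m$ by Lemma 3(b). In that case we fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $K_0$.

In both cases, (8) bounds $(1-\zeta)g/\delta^2$ in $W^{1,1}(\mathbb R^N)$. Let $K_1=\operatorname{supp}\zeta$, which is empty if $p\le2$. By Sobolev's inequality,

$$g/\delta^2\ \text{ is bounded in }L^{N/(N-1)}(\Omega\setminus K_1). \tag{9}$$

For every compact $K$ with $K_1\subset K\subset\Omega$, (7) and (9) give

$$\mathcal G/\delta^2\le C_K(q-p)+C|\Omega\setminus K|^{1/N}.$$

Hence $\mathcal G/\delta^2\to0$.

**Step 3: the normalized quotient tends to zero.** Let $\phi=(t-1)/\delta$. On compact sets $\phi^2$ is comparable to $g/\delta^2$, so $\phi$ is bounded in $L^2_{\rm loc}(\Omega)$. Since $\nabla u-t\nabla v=\delta v\nabla\phi$, it follows from (1), (5), (6) and Step 2 that

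$$\int_KM^{p-2}|\nabla\phi|^2\to0\qquad\text{for every compact }K\subset\Omega. \tag{10}$$

Also $\int_KM^{2-p}\le C_K$. For $p>2$ this is Lemma 3(a), and for $p\le2$ it follows from $M^{2-p}\le1+M^p$. By the Cauchy–Schwarz inequality, $\nabla\phi\to0$ in $L^1_{\rm loc}(\Omega)$. Since $\Omega$ is connected, a subsequence of $\phi$ converges a.e. to a constant $\phi_0$.

Now write

$$\frac{u^q-v^q}\delta=\phi\,\omega,\qquad\omega=qv\int_0^1(v+\tau w)^{q-1}d\tau .$$

The left side has integral zero. It is bounded in $L^2(\Omega)$, because $|u^q-v^q|\le C\sqrt g$. The functions $\omega$ converge pointwise to a bounded positive function $\omega_0$. Vitali's theorem gives $\phi_0\int\omega_0=0$, so $\phi_0=0$.

Thus $g/\delta^2\to0$ a.e., and by (9)

$$\int_{\Omega\setminus K_1}g/\delta^2\to0. \tag{11}$$

For $p\le2$ this completes the proof.

**Step 4: the interior when $p>2$.** Take $0\le\eta\in C_c^\infty(\Omega)$ equal to $1$ near $K_1$. Testing the equation for $v$ with $\eta\phi^2$ gives

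$$\mu\int v^{q-1}\eta\phi^2\le2\int\eta|\nabla v|^{p-1}|\phi||\nabla\phi|+\int|\nabla v|^{p-1}|\nabla\eta|\,\phi^2 .$$

The first term on the right tends to zero by (5), (10) and the Cauchy–Schwarz inequality. The second tends to zero by (5) and (11). So $\int_{K_1}\phi^2\to0$. With (11), this gives $\int_\Omega g/\delta^2\to0$. ∎

*Remark.* The local theorem of [BF1] allows anisotropic energies $\int H(\nabla u)$. For $p\le2$, the proofs above use only homogeneity, (1), and Harnack and Hölder estimates. So Theorem A with $p\le2$ holds for every even, $p$-homogeneous $H\in C^1$ satisfying

$$H(a)-H(b)-\nabla H(b)\cdot(a-b)\ge c(|a|+|b|)^{p-2}|a-b|^2 .$$

## 5. Proof of Theorem B

**Step 1: a discrete Picone identity.** For $a,b\ge0$ and $\alpha,\beta>0$, put $t=a/\alpha$, $\tau=b/\beta$ and

$$R=|a-b|^p-|\alpha-\beta|^{p-2}(\alpha-\beta)\Big(\frac{a^p}{\alpha^{p-1}}-\frac{b^p}{\beta^{p-1}}\Big).$$

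This is unchanged when $(a,\alpha)$ and $(b,\beta)$ are exchanged. If $\alpha\ge\beta$, expanding the definition of $D$ shows that

$$R=D\big(a-b,\,t(\alpha-\beta)\big)+\beta(\alpha-\beta)^{p-1}D(\tau,t).$$

By (1), in all cases $R\ge c\min\{\alpha,\beta\}\,|\alpha-\beta|^{p-1}(t^{p/2}-\tau^{p/2})^2$.

Let $(\mu,v)$ be a positive eigenpair and let $0\le f\in W_0^{s,p}(\Omega)\cap L^\infty$. Put $v_\epsilon=v+\epsilon$ and $\psi_\epsilon=(f/v_\epsilon)^{p/2}$. The function $f^pv_\epsilon^{1-p}$ is an admissible test function, being a Lipschitz function of $(f,v)$ that vanishes at the origin. The kernel is bounded below on $\Omega\times\Omega$, and $R\ge0$ elsewhere. Hence

$$\begin{aligned}c\iint_{\Omega\times\Omega}&\min\{v_\epsilon(x),v_\epsilon(y)\}\,|v(x)-v(y)|^{p-1}\,|\psi_\epsilon(x)-\psi_\epsilon(y)|^2\,dx\,dy\\&\le\mathcal E(f)-\mu\int v^{q-1}v_\epsilon^{1-p}f^p .\end{aligned} \tag{12}$$

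**Step 2: an a priori bound.** Let $B\Subset\Omega$ be a ball. Take $f\in C_c^\infty(\Omega)$ with $0\le f\le1$ and $f=1$ on $B$. If $x\in B$ and $v_\epsilon(y)\ge2v_\epsilon(x)$, the integrand in (12) is at least $c\,(v_\epsilon(y)/v_\epsilon(x))^{p-1}$. For all other pairs in $B\times\Omega$, the ratio $v_\epsilon(y)/v_\epsilon(x)$ is at most $2$. Letting $\epsilon\to0$, we get

$$\int_Bv^{1-p}\int_\Omega v^{p-1}\le C_B .$$

As $B$ is arbitrary, $v>0$ a.e. in $\Omega$. The right side of (12) is nonnegative, so also $\mu\int_Bv^{q-p}\le C_B$.

Now fix $B$. Since $1\le\|v\|_\infty^{q-p+1}\int v^{p-1}$, Lemma 1 gives $\langle v^{1-p}\rangle_B\le C(1+\mu)^{\kappa'}$. By Jensen's inequality,

$$\mu\le C\,\langle v^{q-p}\rangle_B^{-1}\le C\,\langle v^{1-p}\rangle_B^{\frac{q-p}{p-1}}\le C(1+\mu)^{\kappa'\frac{q-p}{p-1}} .$$

So for $q$ near $p$, all positive eigenpairs satisfy $\mu\le C$ and $v\le C$.

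**Step 3: two separated level sets.** Suppose that along a sequence $q\downarrow p$ there are distinct positive eigenpairs $(\lambda,u)$ and $(\mu,v)$ with $\lambda\le\mu$. Along a subsequence, $\mu\to\mu_0$ and $v\to v_0$, weakly in $W_0^{s,p}(\Omega)$ and a.e.

The functions

$$|v(x)-v(y)|^{p-2}(v(x)-v(y))\,|x-y|^{-(N+sp)(p-1)/p}$$

are bounded in $L^{p/(p-1)}(\mathbb R^{2N})$ and converge a.e., hence weakly. So $(\mu_0,v_0)$ is a positive eigenpair for $q=p$. By Step 2, $v_0>0$ a.e. in $\Omega$.

The function $v_0$ is not constant in $\Omega$. If it were, the equation would force

$$k(x)=\int_{\mathbb R^N\setminus\Omega}|x-y|^{-N-sp}\,dy$$

to be constant in $\Omega$. But there

$$\Delta k=(N+sp)(sp+2)\int_{\mathbb R^N\setminus\Omega}|x-y|^{-N-sp-2}\,dy>0 .$$

By Fatou's lemma, there are therefore fixed $\ell,\rho>0$ such that, far along the sequence, both sets

$$A_1=\{\rho<v<\ell-\rho\},\qquad A_2=\{v>\ell+\rho\}$$

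have measure at least $\rho$.

**Step 4: conclusion.** Let $E_1=\{v\ge\ell\}$ and $E_2=\Omega\setminus E_1$. For $x\in E_j$ and $y\in A_j$ we have

$$|v(x)-v(y)|\ge\rho,\qquad\min\{v(x),v(y)\}\ge c\,v(x).$$

Put $t=u/v$, $\psi=t^{p/2}$ and $k_j=\langle\psi\rangle_{A_j}$. Use (12) with $f=u$ and let $\epsilon\to0$. By (3), the limit of the right side is at most $\mu\mathcal G$. Fatou's lemma and Jensen's inequality give

$$\int_{E_j}v\,|\psi-k_j|^2\le C\mathcal G\qquad(j=1,2).$$

Since $A_2\subset E_1$, this implies $|k_1-k_2|^2\le C\mathcal G$. Hence $\int_\Omega v|\psi-k_1|^2\le C\mathcal G$.

In $L^2$ of the probability measure $v^qdx$ we have $\|\psi\|=(1-\mathcal G)^{1/2}$ and $\|\psi-k_1\|\le C\mathcal G^{1/2}$. So $|k_1-1|\le C\mathcal G^{1/2}$, and

$$\int_\Omega v\,(\psi-1)^2\le C\mathcal G. \tag{13}$$

On the other hand, $v^qG(t)\le C(q-p)\,v\,(\psi-1)^2$ pointwise. For $t\le2$ this is immediate from (2). For $t\ge2$ it follows from (2) and

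$$v^qt^q\log t\le Cv^qt^{q+p-1}=Cu^{q-1}vt^p\le Cv(\psi-1)^2 .$$

Integrating and using (13), we find $\mathcal G\le C(q-p)\mathcal G$. So $\mathcal G=0$ for $q$ close to $p$. Then (13) gives $u=v$, a contradiction. ∎

## 6. Proof of Theorem C(1)

When $p>2$ and $q>p$, an extremal cannot be almost flat on a cube. We perforate small cubes, in the spirit of Cioranescu and Murat [CM]. A fixed point theorem then selects the radii of the holes so that a unique extremal would have to be almost flat.

Let $B$ be the unit ball, $B'$ the concentric ball of radius $1/2$, and $z\in\partial B$. Choose open cubes $Q_n$ shrinking to $z$, with $\sum|Q_n|<|B'|$. Require that the closed doubled cubes $\overline{2Q_n}$ are pairwise disjoint and lie in $B\setminus\overline{B'}$. Let $\Omega_0$ be the domain $B\setminus\bigcup_n\overline{Q_n}$. Call a domain $\Omega$ *admissible* if $\Omega_0\subset\Omega\subset B$.

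In Steps 1–3 we fix $n$ and write $q=q_n$ and $Q=Q_n$. Constants may depend on $n$, but not on the admissible domain.

**Step 1: uniform bounds.** Let $u$ be a positive extremal on an admissible domain, with eigenvalue $\lambda$. Then $\lambda_q(B)\le\lambda\le\lambda_q(B')$, and $u\le C$ by Lemma 1. We claim that there is $h=h_n>0$, independent of $\Omega$ and $u$, such that

$$u\ge h\quad\text{on }\partial(2Q). \tag{14}$$

Otherwise, by Harnack's inequality, a sequence of such extremals tends to zero locally uniformly in $\Omega_0$. A weak limit $u_0\in W_0^{1,p}(B)$ then satisfies

$$\|u_0\|_q=1,\qquad\mathcal E(u_0)\le\lambda_q(B'),\qquad|\{u_0>0\}|<|B'| .$$

This contradicts the Pólya–Szegő inequality, because for $q<p^*$ the value of $\lambda_q$ on a ball strictly decreases with the radius.

**Step 2: second variation.** For every such extremal and every $\phi\in C_c^\infty(Q)$,

$$(p-1)\int u^2|\nabla u|^{p-2}|\nabla\phi|^2\ge(q-p)\,\lambda\Big[\int u^q\phi^2-\Big(\int u^q\phi\Big)^2\Big]. \tag{15}$$

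To prove this, let $t=1+\tau\phi$ with $\tau$ small. Testing the equation with $ut^p$ and using minimality, we get

$$\int D(\nabla(ut),t\nabla u)=\mathcal E(ut)-\lambda\int u^qt^p\ge\lambda\Big[\Big(\int u^qt^q\Big)^{p/q}-\int u^qt^p\Big].$$

Use $D(a,b)\le\frac{p(p-1)}2\max\{|a|,|b|\}^{p-2}|a-b|^2$, divide by $p\tau^2/2$, and let $\tau\to0$. This gives (15).

**Step 3: a forbidden configuration.** Divide $Q$ into congruent cubic cells $C_i$ with side $\varepsilon$ and centres $x_i$. Given $r_i\in[0,1]$, the $i$-th *hole* is the closed ball with centre $x_i$ and radius $r_i\varepsilon/16$. There is no hole if $r_i=0$. Put

$$S_i=\partial B(x_i,\varepsilon/4),\qquad m_i(u)=\min_{S_i}u .$$

*Claim.* There is a mesh size $\varepsilon=\varepsilon_n$ with the following property. If $\Omega$ is admissible and $\Omega\cap2Q$ equals $2Q$ minus such holes, then no positive extremal for $\lambda_q(\Omega)$ satisfies, for all $i$,

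$$r_i>0\ \Rightarrow\ m_i(u)\ge h,\qquad\qquad r_i<1\ \Rightarrow\ m_i(u)\le h. \tag{16}$$

Suppose instead that such domains and extremals exist along a sequence $\varepsilon\to0$. The function $u$ is a supersolution in

$$2Q\setminus\bigcup_{r_i>0}\overline{B(x_i,\varepsilon/4)} .$$

By (14) and (16), $u\ge h$ on the boundary of this set. The minimum principle gives $m_i(u)\ge h$ for every $i$.

Put $e_i=\varepsilon\,\langle1+|\nabla u|^p\rangle_{C_i}^{1/p}$. We have $|\Delta_pu|\le C$ in the annulus $\varepsilon/8<|x-x_i|<\varepsilon/2$. The local supremum bound and Poincaré's inequality give

$$\sup_{S_i}\big|u-\langle u\rangle_{C_i}\big|\le C\big\langle|u-\langle u\rangle_{C_i}|^p\big\rangle_{C_i}^{1/p}+C\varepsilon^{p/(p-1)}\le Ce_i .$$

If $r_i<1$, then $m_i(u)=h$. If $r_i=1$, then $u$ vanishes on a fixed fraction of $C_i$, so $\langle u\rangle_{C_i}\le Ce_i$ and $h\le m_i(u)\le Ce_i$. In both cases $|\langle u\rangle_{C_i}-h|\le Ce_i$. Summing over the cells, we obtain

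$$\|u-h\|_{L^p(Q)}\le C\varepsilon. \tag{17}$$

Let $0\le\eta\in C_c^\infty(Q)$. For $\sqrt\varepsilon<h$, the function $\eta\,(u-h+\sqrt\varepsilon)_+$ lies in $W_0^{1,p}(\Omega)$. Testing with it and using (17), we get

$$\int_{\{u>h-\sqrt\varepsilon\}}\eta|\nabla u|^p\le\int\big(\lambda u^{q-1}\eta+|\nabla u|^{p-1}|\nabla\eta|\big)(u-h+\sqrt\varepsilon)_+\le C_\eta\sqrt\varepsilon .$$

By (17) we also have $|Q\cap\{u\le h-\sqrt\varepsilon\}|\to0$. Since $p>2$ and $\mathcal E(u)\le C$, Hölder's inequality on these two sets gives $\int\eta|\nabla u|^{p-2}\to0$.

Fix a nonzero $\phi\in C_c^\infty(Q)$ with $\int\phi=0$. The left side of (15) tends to zero. By (17), the bracket on the right tends to $h^q\int\phi^2>0$. This contradiction proves the Claim.

**Step 4: continuity in the radii.** Divide each $Q_n$ with mesh $\varepsilon_n$, and let $I$ be the countable set of all cells. Give $P=[0,1]^I$ the product topology. For $\mathbf r\in P$, let $\Omega(\mathbf r)$ be $B$ minus all the holes. This is an admissible domain, and its boundary is smooth away from $z$.

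Fix $q=q_n$. Let $\mathbf r^k\to\mathbf r$, and let $u_k$ be positive extremals for $\lambda_q(\Omega(\mathbf r^k))$. We show that a subsequence converges, uniformly on each $S_i$, to a positive extremal for $\lambda_q(\Omega(\mathbf r))$.

A subsequence converges weakly in $W_0^{1,p}(B)$ and strongly in $L^q$. By interior estimates it also converges uniformly on each $S_i$. The limit $u$ is bounded and vanishes a.e. in the holes of $\Omega(\mathbf r)$.

Since $p\le N$, points have zero $p$-capacity. So $u$ is a $W^{1,p}$-limit of functions $\zeta_ju$, where $\zeta_j$ is smooth and vanishes near $z$. The support of $\zeta_ju$ meets only finitely many holes, and these have smooth boundary. Thus $\zeta_ju$, and hence $u$, belongs to $W_0^{1,p}(\Omega(\mathbf r))$.

For the same reason, the functions in $C_c^\infty(\Omega(\mathbf r))$ that vanish near all the centres $x_i$ are dense in $W_0^{1,p}(\Omega(\mathbf r))$. Each of them lies in $C_c^\infty(\Omega(\mathbf r^k))$ for large $k$. Therefore

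$$\mathcal E(u)\le\limsup_k\lambda_q(\Omega(\mathbf r^k))\le\lambda_q(\Omega(\mathbf r)),$$

and $u$ is an extremal.

**Step 5: the fixed point.** For a cell $i$ of $Q_n$, let $J_i(\mathbf r)\subset\mathbb R$ be the convex hull of

$$\{m_i(u)-h_n:\ u\text{ is a positive extremal for }\lambda_{q_n}(\Omega(\mathbf r))\}.$$

By Steps 1 and 4, $J_i$ has closed graph, and its values are nonempty compact intervals bounded uniformly in $\mathbf r$. Let $\pi$ be the nearest-point projection of $\mathbb R$ onto $[0,1]$, and define

$$\mathcal T(\mathbf r)=\prod_{i\in I}\pi\big(r_i+J_i(\mathbf r)\big)\subset P .$$

This map has closed graph and nonempty convex values. The set $P$ is compact and convex in the locally convex space $\mathbb R^I$. By the Kakutani–Fan–Glicksberg theorem [Gl], there is $\mathbf r\in\mathcal T(\mathbf r)$.

Suppose that for some $n$ the positive extremal $u$ for $\lambda_{q_n}(\Omega(\mathbf r))$ were unique. Then $r_i=\pi(r_i+m_i(u)-h_n)$ for every cell of $Q_n$. This implies (16), contradicting the Claim. So $\Omega(\mathbf r)$ is the required domain. ∎

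## 7. Proof of Theorem C(2)

We iterate Dancer's dumbbell mechanism [Da]. Take balls $B_k$ with $2B_k$ contained in the unit ball $B$ and with centres in order along a line. Require that the projections of the $\overline{2B_k}$ on that line are disjoint. Join the centres of $B_k$ and $B_{k+1}$ by an open tube of radius $\rho_k$, smaller than both radii. Let $\Omega$ be the union of the balls and the tubes.

Let $I_k$ be compact intervals increasing to $(p,p^*)$. Since $p/q$ stays below $1$ uniformly on $I_k$, we can choose $\eta_k\in(0,1/2)$ so small that

$$\lambda_q(B_k)(1-\eta_k)^{p/q}+\lambda_q(B)\,\eta_k^{p/q}>\lambda_q(B_k)\qquad\text{for all }q\in I_k. \tag{18}$$

For $q\in I_k$, minimize $\mathcal E$ over

$$\Big\{u\in W_0^{1,p}(\Omega):\ \|u\|_q=1,\ \int_{B_k}|u|^q\ge1-\eta_k\Big\}.$$

A nonnegative minimizer exists, and its energy is at most $\lambda_q(B_k)$.

There is $\bar\rho_k>0$ such that the inequality constraint is strict at every such minimizer whenever the tubes attached to $B_k$ have radius below $\bar\rho_k$. Otherwise, let those radii tend to zero and pass to the limit. We obtain $q\in I_k$ and $u\in W_0^{1,p}(B)$ with

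$$\|u\|_q=1,\qquad\int_{B_k}u^q=1-\eta_k,\qquad u=0\ \text{ a.e. in }2B_k\setminus B_k .$$

Moreover $\mathcal E(u)\le\lambda_q(B_k)$, because $\lambda_q(B_k)$ is upper semicontinuous in $q$. Splitting $u$ into its parts inside and outside $B_k$ contradicts (18).

Choose $\rho_k<\min\{\bar\rho_k,\bar\rho_{k+1}\}$ for all $k$. The minimizers are then local minimizers on the $L^q$ sphere, hence positive eigenfunctions. They are distinct, since the $k$-th has more than half of its mass in $B_k$. Every $q\in(p,p^*)$ lies in all but finitely many $I_k$. ∎

## References

[BC+] D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, *Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains*, arXiv:2612.01713.

[BF1] L. Brasco, G. Franzina, *Convexity properties of Dirichlet integrals and Picone-type inequalities*, Kodai Math. J. 37 (2014).

[BF2] L. Brasco, G. Franzina, *An overview on constrained critical points of Dirichlet integrals*, Rend. Semin. Mat. Univ. Politec. Torino 78 (2020).

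[BL] L. Brasco, E. Lindgren, *Uniqueness of extremals for some sharp Poincaré–Sobolev constants*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2201.03394.

[CL+] H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, *Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains*, arXiv:2611.39692.

[CM] D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, Collège de France Seminar, Vol. II, Pitman, 1982.

[Da] E. N. Dancer, *The effect of domain shape on the number of positive solutions of certain nonlinear equations*, J. Differential Equations 74 (1988).

[DGP] L. Damascelli, M. Grossi, F. Pacella, *Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).

[Di] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983).

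[DIS] A. Dieb, I. Ianni, A. Saldaña, *Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods*, arXiv:2207.11199.

[DS] L. Damascelli, B. Sciunzi, *Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations*, J. Differential Equations 206 (2004).

[FS] R. Frank, R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008).

[FT] J. Fleckinger-Pellé, P. Takáč, *An improved Poincaré inequality and the $p$-Laplacian at resonance for $p>2$*, Adv. Differential Equations 7 (2002).

[Gl] I. Glicksberg, *A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points*, Proc. Amer. Math. Soc. 3 (1952).

[HK] R. He, W. Ke, *Uniqueness of positive solutions for Finsler $p$-Laplacian equations with polynomial non-linearity*, arXiv:2411.15227.

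[Li] C.-S. Lin, *Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$*, Manuscripta Math. 84 (1994).

[LN] J. Lewis, K. Nyström, *Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains*, Ann. of Math. 172 (2010).

[Lq] P. Lindqvist, *Global integrability and degenerate quasilinear elliptic equations*, J. Anal. Math. 61 (1993).

[Na] A. I. Nazarov, *The one-dimensional character of an extremum point of the Friedrichs inequality in spherical and plane layers*, J. Math. Sci. 102 (2000).

[Se] J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964).

[SS] W. Smith, D. Stegenga, *Exponential integrability of the quasi-hyperbolic metric on Hölder domains*, Ann. Acad. Sci. Fenn. Math. 16 (1991).

[To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).

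[Tr] N. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967).

[YZ] N. Yessirkegenov, A. Zhangirbayev, *Explicit sharp gradient stability of the $L^p$-Poincaré inequality and fundamental gaps for the Dirichlet $p$-Laplacian operator*, arXiv:2610.27281.
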